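\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Dm}{\mathbb{D}^{1,2}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}_1(\R)}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Mean-Field SDEs with Irregular Drift via Reflection Coupling]
{Strong Solutions of Mean-Field SDEs with Irregular Drift:
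A Short Proof via Reflection Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of the theorems of Bauer, Meyer-Brandis and Proske on
one-dimensional mean-field stochastic differential equations whose drift is
the sum of a bounded measurable and a Lipschitz function. Strong existence,
uniqueness, Malliavin and Sobolev differentiability and the
Bismut-Elworthy-Li formula all follow from one exponential estimate, which we
obtain by coupling two solutions of a Lipschitz equation by reflection. The
argument uses no compactness criterion on Wiener space, no time reversal, no
parabolic regularity theory and no Yamada-Watanabe theorem.

\section{Introduction}

Fix a horizon $T>0$. A stochastic differential equation (SDE) is of
mean-field, or McKean-Vlasov, type if its coefficients depend on the law of
its own solution. We consider the scalar equation
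\begin{equation}\label{mf}
 dX_t^x=b(t,X_t^x,\Pb_{X_t^x})\,dt+dB_t,\qquad X_0^x=x\in\R,\quad t\in[0,T],
\end{equation}
where $B$ is a Brownian motion, $\Pb_{X^x_t}$ is the law of $X^x_t$, and
$b:[0,T]\times\R\times\Pc\to\R$ is Borel. The space $\Pc$ of probability
measures with a first moment carries the Kantorovich metric, which in terms of
distribution functions is
\[
 \K(\mu,\nu)=\|F_\mu-F_\nu\|_{L^1(\R)}.
\]
Recall that $\K(\Pb_\xi,\Pb_\eta)\le\E|\xi-\eta|$ and
$\K(\mu,\delta_0)=\int|y|\,\mu(dy)$.

Bauer, Meyer-Brandis and Proske \cite{BMP} treat drifts $b=\hat b+\tilde b$,
where $\hat b$ is bounded and $\tilde b(t,y,\mu)$ is uniformly Lipschitz in
$y$ and of linear growth in $|y|+\K(\mu,\delta_0)$. For such a drift there is
a constant $L$ with
\begin{equation}\label{growth}
 |b(t,y,\mu)-b(t,z,\mu)|\le L(1+|y-z|),\qquad
 |b(t,0,\mu)|\le L(1+\K(\mu,\delta_0)),
\end{equation}
and this is all we shall use of the decomposition. Three increasingly strong
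conditions on the third variable will appear:
\begin{gather}
 \mu\mapsto b(t,y,\mu)\text{ is continuous for every }(t,y),\label{cont}\\
 |b(t,y,\mu)-b(t,y,\nu)|^2\le\theta(\K(\mu,\nu)^2)\quad(\mu\ne\nu),\label{osgood}\\
 |b(t,y,\mu)-b(t,y,\nu)|\le L\,\K(\mu,\nu).\label{lip}
\end{gather}
Here $\theta:(0,\infty)\to(0,\infty)$ is continuous, not necessarily monotone,
and $\int_0^zdv/\theta(v)=\infty$ for all $z>0$. In \cite{BMP} the continuity
\eqref{cont} is required to be uniform in $(t,y)$.

The proofs in \cite{BMP} begin with weak solutions, following Li and Min
\cite{LM}. They then invoke the construction of strong solutions in
\cite{BMPD}, which rests on a compactness criterion from Malliavin calculus
and on local time calculus, and they use Hida distributions to study the
dependence on $x$. There are other routes to parts of the theory. Entropy
methods give weak well-posedness \cite{Lac,Han}, and strong solutions can then
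be taken from the theorems of Zvonkin and Veretennikov \cite{Zv,Ver}. In
dimension one, pathwise uniqueness also follows from uniqueness in law by
considering the maximum of two solutions \cite[Chapter IX, \S3]{RY}, but this
gives no differentiability. Wang \cite{Wang} proves a Bismut formula in any
dimension by Zvonkin's transformation and parabolic regularity theory, for
drifts whose singular part does not depend on the law.

Our first step is a proof of strong existence, uniqueness and Malliavin
differentiability \cite[Theorem 2.12]{BMP}, see Theorem \ref{main}. The
difficulty is to bound
\[
 \E\exp\Big\{\int_0^Tf'(t,Y_t)\,dt\Big\},\qquad f':=\partial_yf,
\]
in terms of $\|f\|_\infty$ when $Y$ is a Brownian motion with drift. For
Brownian motion itself this is Davie's estimate \cite{Dav}. It has been proved
by expanding moments into iterated integrals of heat kernels \cite{Dav,FT}
and, more briefly, by reversing time \cite{Sha,BMPD}. We observe that if the
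drift of $Y$ is $f$ itself, the expectation is the derivative of $\E Y_T$ in
the starting point. A reflection coupling bounds this derivative in a few
lines. Since $f$ may be replaced by any multiple of itself, Girsanov's theorem
and H\"older's inequality then cover every other drift. Applied along the
segment between two solutions, the bound shows that solutions depend on the
drift in a Lipschitz manner. Existence and uniqueness reduce to this.

The second step is Sobolev differentiability in $x$
\cite[Theorem 3.9]{BMP}, see Theorem \ref{sobolev}. We do not approximate
\eqref{mf} by other mean-field equations. We insert the true laws into the
drift and mollify the resulting function of $(x,y)$, so that only ordinary
differential equations have to be differentiated. The third step is the
Bismut-Elworthy-Li formula \cite[Theorem 4.2]{BMP}, see Theorem \ref{bel},
which follows from the classical formula for the same approximations. Local
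time enters only in Proposition \ref{repr}, where we check that the
derivatives have the form stated in \cite{BMP}. No other proof depends on that
proposition, and no result of \cite{BMP} is used.

Most of the ingredients are known. Reflection coupling is due to Lindvall and
Rogers \cite{LR}, and its use for gradient bounds that do not involve
derivatives of the drift is standard, see \cite{PW} and, recently,
\cite[Section 5.2]{BCRW}. Linearizing along a segment in order to apply
Davie's estimate is done in \cite{Sha}, and the passage from stability
estimates to mean-field equations is the strategy of \cite{GHM}. We use
Schauder's theorem as in \cite{LM,BMP}. The integration by parts in Section
\ref{sec:bel} goes back to \cite{Bis,EL}, and its extension to measurable
functions is as in \cite{Wang}. What we have not found in the literature is
the derivation of the exponential estimate from the coupling bound, and the
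resulting elementary proof of all three theorems.

Section \ref{sec:ex} contains the exponential estimate and the existence and
uniqueness theorem. Section \ref{sec:reg} treats the dependence on the initial
condition, and Section \ref{sec:bel} the Bismut-Elworthy-Li formula. Three
short lemmas are proved in the appendix.

\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item A stochastic basis is a filtered probability space satisfying the usual
conditions together with a Brownian motion $B$ for its filtration. We write
$B^x:=x+B$, $B^*:=\sup_{t\le T}|B_t|$, and $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$, $1\le p<\infty$.
\item $\Ec(N):=\exp\{N_T-\frac12\langle N\rangle_T\}$ for a continuous local
martingale $N$.
\item A Borel function $f:[0,T]\times\R\to\R$ is \emph{regular} if each
$f(t,\cdot)$ is $C^1$ and $f'=\partial_yf$ is bounded on $[0,T]\times\R$.
\item $\D_M$ is the class of Borel functions $\beta:[0,T]\times\R\to\R$ with
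$|\beta(t,0)|\le M$ and $|\beta(t,y)-\beta(t,z)|\le M(1+|y-z|)$.
\item An \emph{$A$-process} is a process $Y_t=x+\int_0^t\alpha_s\,ds+B_t$ with
$x\in\R$, $\alpha$ progressive and $|\alpha_s|\le A(1+B^*)$. Convex
combinations of $A$-processes are $A$-processes.
\item $\rho_n$ is a standard mollifier supported in $[-1/n,1/n]$.
\item $D$ is the Malliavin derivative and $\Dm$ its domain in $L^2(\Omega)$.
\item The constant $C$ may change from line to line and never depends on $n$.
\end{itemize}

\section{Existence and Uniqueness of Solutions}\label{sec:ex}

Inserting a given flow of laws into $b$ turns \eqref{mf} into an SDE
\begin{equation}\label{sde}
 dX_t=\beta(t,X_t)\,dt+dB_t,\qquad X_0=x,
\end{equation}
with $\beta\in\D_M$. If $|x|\le M$, Gr\"onwall's inequality gives
$\sup_t|X_t|\le C(1+B^*)$. Thus every solution of \eqref{sde} is an
$A$-process with $A=A(M,T)$. We study \eqref{sde} first and return to
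\eqref{mf} in Section \ref{sec:strong}.

\subsection{The Exponential Estimate}

For bounded regular $g$, let $\xi^x$ denote the solution of the Lipschitz
equation
\begin{equation}\label{aux}
 d\xi^x_t=g(t,\xi^x_t)\,dt+dB_t,\qquad \xi^x_0=x.
\end{equation}

\begin{lemma}\label{coupling}
For every bounded regular $g$ and every $x\in\R$,
\[
 \E\exp\Big\{\int_0^Tg'(t,\xi^x_t)\,dt\Big\}\le2\exp\{4T\|g\|_\infty^2\}.
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{aux} path by path shows that the exponential on the
left is $\partial_x\xi^x_T$. It is bounded, so its expectation is
$\partial_x\E\xi_T^x$. With $K:=2\|g\|_\infty$, which we may assume positive,
it suffices to prove
\begin{equation}\label{mean}
 \E\xi^z_T-\E\xi^x_T\le2e^{K^2T}(z-x),\qquad z>x.
\end{equation}
Let $\eta$ start at $z$ and solve \eqref{aux} with $-B$ in place of $B$ up to
the first time $\tau$ at which it meets $\xi^x$. Put $\eta=\xi^x$ afterwards.
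Then $\eta$ solves \eqref{aux} driven by the Brownian motion
$\int_0^\cdot(\one_{s>\tau}-\one_{s\le\tau})\,dB_s$, so it has the law of
$\xi^z$. The difference $Z:=\eta-\xi^x$ is nonnegative. Before $\tau$ it has
martingale part $-2B$ and drift at most $K$, and after $\tau$ it vanishes. The
increasing function $\chi(v):=v+(1-e^{-Kv})/K$ satisfies, for $v\ge0$,
\[
 v\le\chi(v)\le2v,\qquad
 2\chi''(v)+K\chi'(v)=K(1-e^{-Kv})\le K^2\chi(v).
\]
By It\^o's formula and Gr\"onwall's inequality,
$\E Z_T\le\E\chi(Z_T)\le e^{K^2T}\chi(z-x)$, which gives \eqref{mean}.
\end{proof}

A change of measure carries this bound over to all $A$-processes.

\begin{proposition}\label{expest}
Let $\beta\in\D_M$ be regular, $Y$ an $A$-process and $p\ge1$. Then
\[
 \E\exp\Big\{p\int_s^t\beta'(u,Y_u)\,du\Big\}\le C(A,M,p,T),
 \qquad 0\le s\le t\le T.
\]
\end{proposition}

\begin{proof}
Put $\ell(u,y):=\int_0^1\beta(u,y+v)\,dv$. Then $|\beta-\ell|\le2M$ and
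$|\ell'(u,y)|=|\beta(u,y+1)-\beta(u,y)|\le2M$. Let $r=r(A,T)$ be the exponent
from Lemma \ref{girsanov} and set $g(u,y):=rp\,(\beta-\ell)(u,y)\one_{[s,t]}(u)$.
This function is regular and bounded by $2rpM$. With $x=Y_0$, Lemma
\ref{girsanov} gives
\begin{align*}
 \E\exp\Big\{p\int_s^t\beta'(u,Y_u)\,du\Big\}
 &\le e^{2pMT}\,\E\exp\Big\{\frac1r\int_0^Tg'(u,Y_u)\,du\Big\}\\
 &\le C\Big(\E\exp\Big\{\int_0^Tg'(u,\xi^x_u)\,du\Big\}\Big)^{1/r},
\end{align*}
and Lemma \ref{coupling} bounds the last expectation.
\end{proof}

\begin{remark}
For $Y=B$ and bounded regular $f$ one can take $g=2f$ and use the
Cauchy-Schwarz inequality with the density $\Ec(\int g(t,B_t)\,dB_t)$. This
gives Davie's estimate in the explicit form
$\E\exp\{\int_0^Tf'(t,B_t)\,dt\}\le\sqrt2\exp\{10T\|f\|_\infty^2\}$.
\end{remark}

\subsection{Existence and Uniqueness of Strong Solutions}\label{sec:strong}

We say that $(\beta_n)$ \emph{approximates} $\beta\in\D_M$ if the $\beta_n$
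are regular, belong to a common class $\D_{M'}$, and converge to $\beta$
almost everywhere. An example, with $M'=3M$, is
$\beta_n(t,\cdot)=\beta(t,\cdot)*\rho_n$. Let $X^n$ be the solution of the
Lipschitz equation \eqref{sde} with drift $\beta_n$. By
\cite[Theorem 2.2.1]{Nua}, $X^n_t\in\Dm$ and
\begin{equation}\label{Jn}
 D_sX^n_t=J^n_{s,t}:=\exp\Big\{\int_s^t\beta_n'(u,X^n_u)\,du\Big\},
 \qquad s\le t.
\end{equation}
Proposition \ref{expest} shows that
\begin{equation}\label{Jbound}
 \sup_n\sup_{s\le t}\|J^n_{s,t}\|_p\le C(M,M',p,T),\qquad |x|\le M.
\end{equation}

\begin{proposition}\label{frozen}
Let $\beta\in\D_M$, $|x|\le M$ and $p\ge1$.
\begin{enumerate}[(i)]
\item On every stochastic basis, \eqref{sde} has exactly one solution $X$. It
is adapted to the augmented filtration of $B$, the law of $(X,B)$ does not
depend on the basis, and $X_t\in\Dm$ for all $t$.
\item If $Y$ solves \eqref{sde} on the same basis with drift $\gamma\in\D_M$
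and initial value $z$, $|z|\le M$, then with $C=C(M,p,T)$
\begin{equation}\label{stab}
 \|X_t-Y_t\|_p\le C\Big(|x-z|+\int_0^t\|(\beta-\gamma)(s,Y_s)\|_{2p}\,ds\Big).
\end{equation}
\item If $(\beta_n)$ approximates $\beta$, then $\sup_t\|X^n_t-X_t\|_p\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: \eqref{stab} for regular $\beta$.} The noise cancels in $X-Y$,
and
\[
 \frac d{dt}(X_t-Y_t)=c_t(X_t-Y_t)+(\beta-\gamma)(t,Y_t),\qquad
 c_t:=\int_0^1\beta'\big(t,\lambda X_t+(1-\lambda)Y_t\big)\,d\lambda.
\]
With $G_{s,t}:=\exp\{\int_s^tc_u\,du\}$, therefore,
\[
 X_t-Y_t=G_{0,t}\,(x-z)+\int_0^tG_{s,t}\,(\beta-\gamma)(s,Y_s)\,ds.
\]
Each $\lambda X+(1-\lambda)Y$ is an $A$-process. Jensen's inequality in
$\lambda$ and Proposition \ref{expest} give $\|G_{s,t}\|_{2p}\le C$, and
\eqref{stab} follows from the inequalities of Minkowski and H\"older.

\emph{Step 2: properties of solutions.} Let $X$ be any solution of
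\eqref{sde} on any basis and let $(\beta_n)$ approximate $\beta$. By Step 1,
\[
 \sup_t\|X^n_t-X_t\|_p\le C\int_0^T\|(\beta_n-\beta)(s,X_s)\|_{2p}\,ds.
\]
For $s>0$ the variable $X_s$ has a density by Lemma \ref{girsanov}, and
$|(\beta_n-\beta)(s,X_s)|\le C(1+B^*)$. So the right side tends to zero, which
is (iii). Since $X^n$ is a nonanticipating function of $B$ alone, $X$ is
unique and adapted to the augmented filtration of $B$. Applying Step 1 to
$X^n$ and $Y$, with $\beta_n=\beta*\rho_n$, and letting $n\to\infty$ gives
(ii). Finally, an $L^2$-limit of a bounded sequence in $\Dm$ belongs to $\Dm$,
and the derivatives converge weakly \cite[Lemma 1.2.3]{Nua}. Hence
$X_t\in\Dm$ by \eqref{Jn} and \eqref{Jbound}.

\emph{Step 3: existence.} Let $W$ be a Brownian motion. By the criterion
recalled before Lemma \ref{girsanov}, $\Ec(\int\beta(t,W^x_t)\,dW_t)$ is a
probability density. Under the new measure $X:=W^x$ solves \eqref{sde} with
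the Brownian motion $B:=W-\int_0^\cdot\beta(t,X_t)\,dt$. By Step 2,
$X=\Gamma(B)$ almost surely for a Borel map $\Gamma$ on path space. For any
other Brownian motion $\bar B$, the pair $(\Gamma(\bar B),\bar B)$ has the law
of $(X,B)$, so $\Gamma(\bar B)$ is an adapted solution driven by $\bar B$.
\end{proof}

\begin{definition}
A \emph{weak solution} of \eqref{mf} is a stochastic basis together with a
continuous adapted process $X$ such that $\Pb_{X_t}\in\Pc$ for all $t$ and,
almost surely, $\int_0^T|b(t,X_t,\Pb_{X_t})|\,dt<\infty$ and \eqref{mf} holds.
It is \emph{strong} if $X$ is adapted to the augmented filtration of $B$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{growth} and \eqref{cont}. Then \eqref{mf} has a strong solution
on every stochastic basis. Every weak solution $X$ is strong, and $X_t\in\Dm$
for all $t\in[0,T]$. If \eqref{osgood} holds as well, the solution is pathwise
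unique and unique in law.
\end{theorem}

\begin{proof}
For a flow $\mu=(\mu_t)$ in $\Pc$ write $b^\mu(t,y):=b(t,y,\mu_t)$. If $\mu$
is measurable and has bounded first moments, then $b^\mu\in\D_M$ for some $M$
by \eqref{growth}. In that case let $X^\mu$ be the solution of \eqref{sde}
with drift $b^\mu$.

\emph{Weak solutions are strong.} Let $X$ be a weak solution with laws
$\mu_t$. Since $|b^\mu(t,X_t)-b^\mu(t,0)|\le L(1+|X_t|)$, the deterministic
function $b^\mu(\cdot,0)$ is integrable. Gr\"onwall's inequality then gives
$\sup_t|X_t|\le C(1+B^*)$. Thus $\mu$ has bounded first moments, $X=X^\mu$,
and Proposition \ref{frozen}(i) applies.

\emph{Existence.} Let $k$ solve $k(t)=|x|+\sqrt T+2L\int_0^t(1+k(s))\,ds$ and
put
\[
 \mathcal S:=\{\mu\in C([0,T];\Pc):\ \K(\mu_t,\delta_0)\le k(t)\text{ for all }t\}.
\]
The affine isometry $\mu\mapsto(F_{\mu_t}-F_{\delta_0})_t$ identifies
$\mathcal S$ with a nonempty closed convex subset of $C([0,T];L^1(\R))$. All
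$b^\mu$, $\mu\in\mathcal S$, lie in one class $\D_M$. Define
$\psi(\mu)_t:=\Pb_{X^\mu_t}$. By \eqref{growth},
\[
 \E|X^\mu_t|\le|x|+\sqrt T+L\int_0^t\big(2+\E|X^\mu_s|+k(s)\big)\,ds,
\]
so $\E|X^\mu_t|\le k(t)$ by Gr\"onwall's inequality. Moreover
$\|X^\mu_t\|_2\le C$ and $\|X^\mu_t-X^\mu_s\|_1\le C|t-s|^{1/2}$, uniformly on
$\mathcal S$. Sets with bounded second moments are relatively compact in
$\Pc$, so by the Arzel\`a-Ascoli theorem $\psi(\mathcal S)$ is a relatively
compact subset of $\mathcal S$. Next, \eqref{stab} gives
\begin{equation}\label{psi}
 \K(\psi(\mu)_t,\psi(\nu)_t)\le C\int_0^t\Delta(s)\,ds,\qquad
 \Delta(s):=\|b(s,X^\nu_s,\mu_s)-b(s,X^\nu_s,\nu_s)\|_2.
\end{equation}
Letting $\mu\to\nu$, we see from \eqref{cont} and dominated convergence that
$\psi$ is continuous. By Schauder's theorem it has a fixed point $\mu$, and
$X^\mu$ solves \eqref{mf}.

\emph{Uniqueness.} Let $\mu$ and $\nu$ be the flows of laws of two weak
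solutions. By Proposition \ref{frozen}(i) we may realize them as $X^\mu$ and
$X^\nu$ on one basis, and it suffices to show $\mu=\nu$. The estimate
\eqref{psi} applies to them and gives, for every $\varepsilon>0$,
\[
 \K(\mu_t,\nu_t)^2\le v(t):=\varepsilon+C\int_0^t\Delta(s)^2\,ds.
\]
Lemma \ref{monotone} yields $v'=C\Delta^2\le4C\theta(v)$ almost everywhere,
hence $\int_\varepsilon^{v(T)}dz/\theta(z)\le4CT$. As $\varepsilon$ is
arbitrary, the condition on $\theta$ forces $\int_0^T\Delta(s)^2\,ds=0$. Thus
$\mu=\nu$.
\end{proof}

\section{Regularity Properties}\label{sec:reg}

Assume \eqref{growth} and \eqref{lip}. Then Theorem \ref{main} applies with
$\theta(v)=L^2v$. Let $X^x$ be the solution of \eqref{mf}, and put
$\mu^x_t:=\Pb_{X^x_t}$ and $\beta^x(t,y):=b(t,y,\mu^x_t)$. Since $\mu^x$
belongs to the set $\mathcal S$ above, the drifts $\beta^x$ lie in one class
$\D_M$ while $x$ stays in a bounded set. For $x,z$ in such a set,
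\eqref{stab} and \eqref{lip} give
\[
 \K(\mu^x_t,\mu^z_t)\le C|x-z|+C\int_0^t\K(\mu^x_s,\mu^z_s)\,ds.
\]
By Gr\"onwall's inequality and \eqref{lip} again,
\begin{equation}\label{lipx}
 \K(\mu^x_t,\mu^z_t)+\sup_y|\beta^x(t,y)-\beta^z(t,y)|\le C|x-z|.
\end{equation}
In particular $\beta^x(t,y)$ is jointly Borel and locally Lipschitz in $x$.
Let $\dot\beta^x(t,y)$ be its derivative in $x$ where this exists, and $0$
elsewhere. The process $\dot\beta^x(s,X^x_s)$ is the one written
$\partial_xb(s,y,\Pb_{X^x_s})|_{y=X^x_s}$ in \cite{BMP}. Because $X^x_s$ has a
density, the choice on the exceptional set is immaterial for almost all
$(x,s)$.

Fix a bounded open set $U\subset\R$ and mollify in both $x$ and $y$:
\[
 \beta^x_n(t,y):=\iint\beta^{x-v}(t,y-w)\,\rho_n(v)\rho_n(w)\,dv\,dw,
 \qquad x\in U.
\]
By \eqref{lipx}, $\beta^x_n$ differs from $\beta^x*\rho_n$ by at most $C/n$,
so $(\beta^x_n)$ approximates $\beta^x$ for every $x$. The derivative
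$\dot\beta^x_n:=\partial_x\beta^x_n$ is the mollification of $\dot\beta^x$. It
is therefore bounded uniformly in $n$, and for almost all $(x,s)$ it converges
to $\dot\beta^x(s,y)$ for almost all $y$.

Let $X^{n,x}$ solve \eqref{sde} with drift $\beta^x_n$, and define
$J^{n,x}_{s,t}$ by \eqref{Jn}. Proposition \ref{frozen}(iii) and Lemma
\ref{conv} give, in every $L^p(\Omega)$,
\begin{equation}\label{limits}
 X^{n,x}_s\to X^x_s\ \text{ for all }(x,s),\qquad
 \dot\beta^x_n(s,X^{n,x}_s)\to\dot\beta^x(s,X^x_s)\ \text{ for almost all }(x,s).
\end{equation}
For each $\omega$, the function $X^{n,x}-B$ solves an ordinary differential
equation whose right side is $C^1$ in the state and in $x$, with bounded
derivatives. So $X^{n,x}_t$ is $C^1$ in $x$, with $\partial_xX_0^{n,x}=1$ and
\begin{equation}\label{variation}
 \frac d{dt}\partial_xX^{n,x}_t
 =(\beta^x_n)'(t,X^{n,x}_t)\,\partial_xX^{n,x}_t+\dot\beta^x_n(t,X^{n,x}_t).
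\end{equation}
Solving this linear equation, we obtain for $s\le t$
\begin{equation}\label{duhamel}
 \partial_xX^{n,x}_t=J^{n,x}_{s,t}\,\partial_xX^{n,x}_s
 +\int_s^tJ^{n,x}_{u,t}\,\dot\beta^x_n(u,X^{n,x}_u)\,du.
\end{equation}
Let $H$ be the $L^2$-space of functions on $U\times[0,T]\times\Omega$ that are
measurable for the product of the Borel and the progressive $\sigma$-fields.

\begin{theorem}\label{sobolev}
Assume \eqref{growth} and \eqref{lip}, and let $2\le p<\infty$. For every
$t\in[0,T]$, the map $x\mapsto X^x_t$ has a version in
$L^p(\Omega;W^{1,p}(U))$, and
\[
 \sup_{t\le T}\esssup_{x\in U}\|\partial_xX^x_t\|_p<\infty.
\]
Moreover, $\partial_xX^{n,x}$ converges weakly in $H$ to $\partial_xX^x$.
\end{theorem}

\begin{proof}
By \eqref{duhamel} with $s=0$ and \eqref{Jbound},
\begin{equation}\label{dbound}
 \|X^{n,x}_t\|_p+\|\partial_xX^{n,x}_t\|_p\le C,\qquad x\in U,\ t\le T.
\end{equation}
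By \eqref{limits} and dominated convergence, $X^{n,x}_t$ converges in
$L^p(U\times\Omega)$ to a jointly measurable version of $X^x_t$. The
derivatives are bounded in this reflexive space, and every weak limit point is
the distributional derivative of the limit. So they converge weakly to it, and
\eqref{dbound} is preserved for almost all $x$. The same argument applies in
$H$. The two limits agree for almost all $t$ by uniqueness of distributional
derivatives.
\end{proof}

To express the derivatives as in \cite{BMP}, we recall the two basic
properties of Eisenbaum's local time-space integral \cite{Eis}, see also
\cite[Section 2]{BMPD}. The integral
$\int_s^t\int_\R f(u,y)\,L^{B^x}(du,dy)$ is linear in $f$ and is defined, by
continuous extension from step functions, whenever
\[
 \|f\|_x:=2\Big(\E\int_0^Tf(u,B^x_u)^2\,du\Big)^{1/2}
 +\E\int_0^T|f(u,B^x_u)|\,\frac{|B_u|}u\,du<\infty.
\]
Its $L^1(\Omega)$-norm is at most $\|f\|_x$, and for regular $f$ it equals
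$-\int_s^tf'(u,B^x_u)\,du$. For a solution of \eqref{sde} the integral is the
same functional of the path. Put
\[
 J^x_{s,t}:=\exp\Big\{-\int_s^t\int_\R b(u,y,\Pb_{X^x_u})\,L^{X^x}(du,dy)\Big\}.
\]

\begin{proposition}\label{repr}
Under \eqref{growth} and \eqref{cont}, every solution of \eqref{mf} satisfies
$D_sX^x_t=J^x_{s,t}$ for almost all $s\le t$. Under \eqref{lip}, for almost
all $x$,
\begin{equation}\label{firstvar}
 \partial_xX^x_t=J^x_{0,t}+\int_0^tJ^x_{u,t}\,\dot\beta^x(u,X^x_u)\,du,
\end{equation}
and for $s\le t$
\begin{equation}\label{relation}
 \partial_xX^x_t=J^x_{s,t}\,\partial_xX^x_s
 +\int_s^tJ^x_{u,t}\,\dot\beta^x(u,X^x_u)\,du.
\end{equation}
\end{proposition}

\begin{proof}
Let $(\beta_n)$ approximate $\beta(u,y):=b(u,y,\Pb_{X^x_u})$. Dominated
convergence gives $\|\beta_n-\beta\|_x\to0$. Hence
$\int_s^t\beta_n'(u,B^x_u)\,du$ converges in probability to
$-\int_s^t\int_\R\beta\,L^{B^x}(du,dy)$. By Lemma \ref{conv},
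$J^n_{s,t}\to J^x_{s,t}$ in probability, and by \eqref{Jbound} in every
$L^p(\Omega)$. This identifies the weak limit $DX^x_t$ of $DX^n_t$. Together
with \eqref{limits} it also lets us pass to the limit in \eqref{duhamel},
first for $s=0$ and then for general $s$.
\end{proof}

\section{Bismut-Elworthy-Li Formula}\label{sec:bel}

We keep the notation of Section \ref{sec:reg} and write
$\omega_T(y):=\exp\{-y^2/(4T)\}$.

\begin{theorem}\label{bel}
Assume \eqref{growth} and \eqref{lip}. Let $U\subset\R$ be bounded and open,
let $0<t\le T$, and let $\Phi$ be a Borel function with
\begin{equation}\label{phi}
 \sup_{x\in U}\E[\Phi(X^x_t)^2]<\infty.
\end{equation}
Then $x\mapsto\E[\Phi(X^x_t)]$ belongs to $W^{1,q}(U)$ for all
$1\le q\le\infty$. If $a$ is bounded and measurable with $\int_0^ta(s)\,ds=1$,
then for almost all $x\in U$
\begin{equation}\label{formula}
 \partial_x\E[\Phi(X^x_t)]=\E\Big[\Phi(X^x_t)\int_0^t\Big(a(s)\,\partial_xX^x_s
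 +\dot\beta^x(s,X^x_s)\int_0^sa(u)\,du\Big)dB_s\Big].
\end{equation}
Condition \eqref{phi} holds for every $\Phi\in L^{2p}(\R;\omega_T)$,
$p=(1+\varepsilon)/\varepsilon$, whenever
\begin{equation}\label{eps}
 \sup_{x\in U}\E\Big[\Ec\Big(\int\beta^x(s,B^x_s)\,dB_s\Big)^{1+\varepsilon}\Big]<\infty,
\end{equation}
and \eqref{eps} holds for all sufficiently small $\varepsilon>0$.
\end{theorem}

\begin{proof}
Put $\bar a(s):=\int_0^sa(u)\,du$, let $h^x_s$ be the integrand in
\eqref{formula}, and let
\[
 h^{n,x}_s:=a(s)\,\partial_xX^{n,x}_s+\bar a(s)\,\dot\beta^x_n(s,X^{n,x}_s).
\]
By \eqref{variation}, $V_s:=\bar a(s)\,\partial_xX^{n,x}_s$ solves
$\frac d{ds}V_s=(\beta^x_n)'(s,X^{n,x}_s)V_s+h^{n,x}_s$ with $V_0=0$. Since
$\bar a(t)=1$, we get from \eqref{Jn}
\[
 \partial_xX^{n,x}_t=V_t=\int_0^tD_sX^{n,x}_t\,h^{n,x}_s\,ds.
\]
First let $\Phi$ be bounded with a bounded continuous derivative. For
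$F\in\Dm$ and adapted square integrable $h$ one has the duality
$\E\int_0^tD_sF\,h_s\,ds=\E[F\int_0^th_s\,dB_s]$
\cite[Proposition 1.3.11]{Nua}. With the chain rule it gives
\[
 \partial_x\E[\Phi(X^{n,x}_t)]
 =\E\int_0^tD_s\Phi(X^{n,x}_t)\,h^{n,x}_s\,ds
 =\E\Big[\Phi(X^{n,x}_t)\int_0^th^{n,x}_s\,dB_s\Big].
\]
By Theorem \ref{sobolev} and \eqref{limits}, $h^n\to h$ weakly in $H$. By
It\^o's isometry the stochastic integrals converge weakly in
$L^2(U\times\Omega)$ to $I^x:=\int_0^th^x_s\,dB_s$, and
$\esssup_{x\in U}\|I^x\|_2<\infty$. The factor $\Phi(X^{n,x}_t)$ converges
strongly in the same space. Integrating over $[x_0,x_1]\subset U$ and letting
$n\to\infty$, we find
\begin{equation}\label{integrated}
 \E[\Phi(X^{x_1}_t)]-\E[\Phi(X^{x_0}_t)]
 =\int_{x_0}^{x_1}\E[\Phi(X^x_t)\,I^x]\,dx.
\end{equation}
This identity is linear in $\Phi$ and stable under bounded pointwise
convergence, so it holds for all bounded Borel $\Phi$. By truncation it holds
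under \eqref{phi}. Its integrand is then essentially bounded on $U$, which
proves the $W^{1,\infty}$-regularity and \eqref{formula}.

It remains to check the last sentence of the theorem. Take $Y=X^x$ and $g=0$
in the proof of Lemma \ref{girsanov}. Under $\Q$ the process $X^x$ is a
Brownian motion started at $x$, and
$d\Pb/d\Q=R^{-1}=\Ec(\int\beta^x(s,X^x_s)\,dX^x_s)$. So the expectation in
\eqref{eps} equals $\E_\Q[R^{-1-\varepsilon}]=\E[R^{-\varepsilon}]$, which is
bounded for small $\varepsilon$ by \eqref{negative}. Whenever \eqref{eps}
holds, H\"older's inequality and $(y-x)^2\ge y^2/2-x^2$ give
\[
 \E[\Phi(X^x_t)^2]\le C\big(\E|\Phi(B^x_t)|^{2p}\big)^{1/p}
 \le C\Big(\frac{e^{x^2/(2T)}}{\sqrt{2\pi t}}
 \int_\R|\Phi(y)|^{2p}\omega_T(y)\,dy\Big)^{1/p}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem 4.2 of \cite{BMP}, which is stated on a compact set $K$, follows by
taking $U\supset K$ and inserting \eqref{firstvar} into \eqref{formula}. The
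restriction $t>0$ is necessary, since $\E[\Phi(X^x_0)]=\Phi(x)$.
\end{remark}

\appendix
\section{Technical Results}

We use Novikov's criterion in the following form
\cite[Corollary 3.5.14]{KS}: $\E\,\Ec(\int\kappa\,dB)=1$ if
$\E\exp\{\frac12\int_I\kappa_t^2\,dt\}<\infty$ for every interval $I$ of some
finite partition of $[0,T]$. Since $\E\exp\{c(1+B^*)^2\}<\infty$ for
$c<1/(2T)$, it applies to every progressive $\kappa$ with
$|\kappa|\le C(1+B^*)$.

\begin{lemma}\label{girsanov}
There is $r=r(A,T)>1$ with the following property. Let $Y$ be an $A$-process
started at $x$, let $g$ be bounded and regular, and let $\xi^x$ solve
\eqref{aux}. Then for every Borel $F:C([0,T])\to[0,\infty]$,
\[
 \E F(Y)\le C(A,T,\|g\|_\infty)\,\big(\E[F(\xi^x)^r]\big)^{1/r}.
\]
In particular, taking $g=0$, the law of $Y$ is absolutely continuous with
respect to that of $B^x$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the drift of $Y$, and put $\kappa_t:=g(t,Y_t)-\alpha_t$,
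$R:=\Ec(\int\kappa\,dB)$ and $d\Q:=R\,d\Pb$. By Girsanov's theorem $Y$ solves
\eqref{aux} under $\Q$, with a new Brownian motion, so its $\Q$-law is the law
of $\xi^x$. For $r=1+1/\varepsilon$, H\"older's inequality gives
\[
 \E F(Y)\le\big(\E[R\,F(Y)^r]\big)^{1/r}\big(\E[R^{-\varepsilon}]\big)^{1-1/r}.
\]
Now $R^{-\varepsilon}=\Ec(-2\varepsilon\int\kappa\,dB)^{1/2}
\exp\{(\varepsilon^2+\varepsilon/2)\int_0^T\kappa_t^2\,dt\}$ and
$\kappa^2\le2\|g\|_\infty^2+2A^2(1+B^*)^2$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{negative}
 \E[R^{-\varepsilon}]\le\Big(\E\exp\Big\{(2\varepsilon^2+\varepsilon)
 \int_0^T\kappa_t^2\,dt\Big\}\Big)^{1/2}\le C(A,T,\|g\|_\infty)
\end{equation}
as soon as $\varepsilon\le1$ and $(2\varepsilon^2+\varepsilon)A^2T^2\le1/8$.
This condition does not involve $g$.
\end{proof}

The next lemma is needed only because $\theta$ is not assumed monotone.

\begin{lemma}\label{monotone}
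Assume \eqref{osgood}. If $v>0$ and $\K(\mu,\nu)^2\le v$, then
\[
 |b(t,y,\mu)-b(t,y,\nu)|^2\le4\theta(v).
\]
\end{lemma}

\begin{proof}
Put $\pi:=(\mu+\nu)/2$, $c:=\sqrt v-\K(\mu,\nu)/2>0$ and
$\sigma_n:=(1-\frac1n)\pi+\frac1n\delta_{cn}$. The functions
$f_n:=F_{\sigma_n}-F_\pi$ satisfy $|f_n|\le1/n$ and
$\|f_n\|_{L^1}=\int|c-y/n|\,\pi(dy)\to c$. For any $f\in L^1(\R)$, dominated
convergence gives $\int(|f+f_n|-|f_n|)\to\int|f|$. With $f=F_\pi-F_\mu$ we get
$\K(\sigma_n,\mu)\to\K(\mu,\nu)/2+c=\sqrt v$, and likewise
$\K(\sigma_n,\nu)\to\sqrt v$. Apply \eqref{osgood} to $(\mu,\sigma_n)$ and to
$(\sigma_n,\nu)$, and use the continuity of $\theta$.
\end{proof}

\begin{lemma}\label{conv}
Let $Y^n$ and $Y$ be $A$-processes started at $x$ with $Y^n_t\to Y_t$ in
probability for every $t$. Let $F_n,F$ be Borel functionals on $C([0,T])$ with
$F_n(B^x)\to F(B^x)$ in probability. Then $F_n(Y^n)\to F(Y)$ in probability.
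\end{lemma}

\begin{proof}
Write $d(\xi,\eta):=\E[|\xi-\eta|\wedge1]$. Let $G$ be a continuous function
of finitely many coordinates of the path. By Lemma \ref{girsanov} with $g=0$,
\begin{align*}
 d(F_n(Y^n),F(Y))\le{}&C\,d(F_n(B^x),G(B^x))^{1/r}+d(G(Y^n),G(Y))\\
 &+C\,d(G(B^x),F(B^x))^{1/r}.
\end{align*}
The right side tends to $2C\,d(G(B^x),F(B^x))^{1/r}$. This can be made
arbitrarily small, because such functions $G$ are dense for convergence in
probability.
\end{proof}

\end{document}
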